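# On the Capacity of Gaussian Half-Duplex Relay Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper determines the exact capacity of several Gaussian networks with half-duplex relays and independent receiver noises. For one relay, with source-destination gain $S$ and source-relay gain $C>S$, partial-decode-and-forward with random switch is optimal whenever its rate does not exceed $(1-S/C)\log(1+C)+(S/C)\log(1+S)$. At all sufficiently large SNR, this covers every regime in which the relay increases the generalized Degrees-of-Freedom. For $K$ nodes, an upper bound is derived in which each cut is evaluated with a single receiver. It gives the capacity of feed-forward line networks with orthogonal scheduling at every SNR. It also gives the minimum energy per bit of feed-forward lines with exponential path loss and unrestricted scheduling. Both results hold for any number of relays, provided the attenuation per hop exceeds a constant that does not depend on $K$.

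**Index Terms**—Relay channel, half-duplex, capacity, random switch, outer bound, line network, minimum energy per bit.

## I. Introduction

Relays extend the range and throughput of a wireless link. Most practical relays are Half-Duplex (HD): unlike Full-Duplex (FD) relays, they cannot listen while they transmit. Their listen/transmit state may be fixed in advance (*deterministic switch*) or may depend on what they have received (*random switch*).

The capacity of Gaussian HD relay networks is known to within a constant gap of the cut-set bound. That bound lets all the receivers beyond a cut pool their observations for free, which is an obstacle to exact results. In an actual network, a relay that shares its observation also forwards its own noise, and this noise uses up part of the next cut. We bound what can be gained per unit of forwarded noise. For a wide range of channel gains the trade is never profitable, and decoding at the relays is exactly optimal.

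### A. Related Work

*a) Single Relay Networks:* Cover and El Gamal [2] introduced Decode-and-Forward (DF), Partial-Decode-and-Forward (PDF) and Compress-and-Forward (CF). They proved that DF is optimal on physically degraded channels, a class that excludes Gaussian channels with a direct link and independent noises. The Gaussian HD Relay Channel (G-HD-RC) was studied by Høst-Madsen and Zhang [3] with deterministic switch and by Kramer [4] with random switch. Orthogonal models and energy per bit were considered in [5], [6].

Our starting point is the work of Cardone, Tuninetti, Knopp and Salim [1]. They found the generalized Degrees-of-Freedom (gDoF) of the G-HD-RC and showed that PDF is within one bit of capacity. They also showed that PDF is optimal when there is no direct link (see also [7]). They left open the capacity with a direct link.

Bounds tighter than the cut-set bound go back to Zhang [8]. For Gaussian channels they were obtained through measure concentration [9] and transportation inequalities [10]. The closest earlier work is that of Gohari and Nair [11] and of El Gamal, Gohari and Nair [12]. We take two ideas from this line of work. One is to subtract the forwarded noise from the cut at the destination. The other is an auxiliary variable made of the past of the relay and the future of the destination. A formula for the general relay channel was recently proposed in [13], and a counterexample to it is given in [14].

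*b) Multiple Relay Networks:* The cut-set bound is achievable to within a gap that depends only on the number of nodes $K$ [15], [1]. For HD relays, $1.96K$ bits suffice [16]. For general Gaussian networks, a linear gap to this bound cannot be avoided [9].

Multi-level DF was developed in [17], [18]. It is optimal for physically degraded networks [19], and under phase fading when it meets the cut-set bound [17]. Its orthogonal HD version is known as mutual-information accumulation [20]. All the achievable schemes used below are taken from these works. Our contribution lies in the converses.

### B. Contributions

1. We find the capacity of the G-HD-RC with a direct link, for both types of switch, on an explicit set of gains. For example, if the source-destination and source-relay gains are 10 dB and 20 dB, every relay-destination gain up to 64 dB is covered.
2. For a strong source-relay link, we locate the relay-destination gain at which PDF stops being optimal, up to a logarithmic factor on the dB scale.
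3. We derive an upper bound for networks with $K$ nodes that has the same cut values as multi-level DF. It couples only adjacent cuts, so it does not deteriorate with $K$.
4. For every $K$, we obtain in closed form the capacity of line networks with orthogonal scheduling, and the minimum energy per bit of exponential lines with unrestricted scheduling.

### C. Paper Organization

Section II gives the single relay model and its main result. Sections III and IV prove that result and discuss its range. Section V treats multiple relays, and Section VI concludes. Longer proofs are in the appendices.

Logarithms are natural, and rates are in nats unless stated otherwise. A *standard* noise has independent $\mathcal{CN}(0,1)$ entries.

## II. Single Relay Networks: System Model

As in [1], the G-HD-RC is

$$Y_r=\sqrt C\,X_s(1-S_r)+Z_r,\qquad Y_d=\sqrt S\,X_s+\mathrm e^{\mathrm j\theta}\sqrt I\,X_rS_r+Z_d, \tag{1}$$

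where $Z_r$ and $Z_d$ are independent standard noises. The relay listens when $S_r=0$ and transmits when $S_r=1$.

In a code of length $n$, the source input is a function of a uniform message $W$. The relay input $(X_{r,t},S_{r,t})$ is a function of $Y_r^{t-1}$. With deterministic switch, the sequence $S_r^n$ is fixed. The inputs satisfy $\frac1n\sum_t\mathbb E|X_{u,t}|^2\le1$ for $u\in\{s,r\}$. The capacity $C^{\rm(HD\text{-}RC)}$ is the supremum of the rates achievable with vanishing error probability.

Let $P$ be a law of $(X_s,X_r,S_r)$ that meets the power constraints, and let $\gamma:=\mathbb P[S_r=0]$. Define

$$A(P):=\begin{cases}I(X_s,X_r,S_r;Y_d)&\text{for random switch},\\ I(X_s,X_r;Y_d|S_r)&\text{for deterministic switch},\end{cases}$$

$$B(P):=\gamma\, I(X_s;Y_r|X_r,S_r=0)+(1-\gamma)\,I(X_s;Y_d|X_r,S_r=1),$$

$$r^{\rm(PDF)}:=\sup_P\min\{A(P),B(P)\}. \tag{2}$$

Each of $A$ and $B$ is a differential entropy, possibly conditional, minus $\log(\pi\mathrm e)$. Both are therefore concave in $P$.

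**Theorem 1.** *Let $0<S<C$. For either type of switch, $C^{\rm(HD\text{-}RC)}=r^{\rm(PDF)}$ whenever*

$$r^{\rm(PDF)}\le R^\star:=\Big(1-\frac SC\Big)\log(1+C)+\frac SC\log(1+S). \tag{3}$$

*With $\omega:=C/S$ and $J:=I/(1+S)$, each of the following conditions implies (3):*

$$\log\big(1+(\sqrt S+\sqrt I)^2\big)\le R^\star, \tag{4}$$

$$15\,(\omega+\omega^2J)\le\big(\omega\,\mathrm e^{-1/S}\big)^{\omega-1}. \tag{5}$$

**Remark 1.** Let $(S,I,C)=(\mathsf{SNR}^{\beta_{\rm sd}},\mathsf{SNR}^{\beta_{\rm rd}},\mathsf{SNR}^{\beta_{\rm sr}})$ with nonnegative exponents. The relay increases the gDoF only if $\beta_{\rm sr}>\beta_{\rm sd}$ [1]. In that case the right side of (5) grows faster than any power of $\mathsf{SNR}$, while the left side grows polynomially. The one-bit gap of [1] is thus exactly zero above a finite SNR.

## III. Single Relay Networks: Upper Bound

A weak observation of a signal is less informative than a strong one. This can fail after conditioning on a variable that depends on the noise of the strong observation. The following lemma bounds the failure.

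**Lemma 1.** *Let $T$ be a complex function of a random variable $W$, with $\mathbb E|T|^2<\infty$. Let $Z$ be a standard noise independent of $W$, and let $V$ have any joint law with $(W,Z)$. Let $\mathbf Z'$ be a standard noise vector independent of $(W,Z,V)$. If $\|\mathbf a\|^2\le s$ with $0<s<1$, then*

$$I(W;\mathbf aT+\mathbf Z'|V)\le I(W;T+Z|V)+\frac{s}{1-s}\,I(Z;V|W). \tag{6}$$

*Proof:* See Appendix A. ∎

We next apply the lemma to a causal relay, in a form that will also serve for networks. Let $T_1,\dots,T_n$ be complex functions of a random variable $W$, and let

$$Y_t=(1-S_t)T_t+Z_t,\qquad O_t=\mathbf a_tT_t+\boldsymbol\phi_t+\mathbf Z'_t. \tag{7}$$

Here $S_t\in\{0,1\}$ and the vector $\boldsymbol\phi_t$ are functions of $Y^{t-1}$. The vectors $\mathbf a_t$ are deterministic, with $\|\mathbf a_t\|^2\le\sigma$ for some $\sigma>0$. The noises are standard, mutually independent and independent of $W$. All signals have finite second moments. Set

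$$V_t:=(Y^{t-1},O_{t+1}^n),\qquad \psi:=I(Y^n;O^n|W).$$

The quantity $\psi$ measures how much of the relay's noise reaches $O^n$.

**Proposition 1.** *If $\sigma<1$, then*

$$I(W;O^n)\le I(W;Y^n)+\sum_{t}\mathbb P[S_t=1]\,I(W;O_t|V_t,S_t=1)+\frac{\sigma}{1-\sigma}\,\psi. \tag{8}$$

*If $\sigma<1/2$ and $S_t=0$ for all $t$, then*

$$I(W;O^n)+I(W;O^n|Y^n)\le I(W;Y^n)+\kappa\psi,\qquad \kappa:=\frac{2\sigma}{1-2\sigma}. \tag{9}$$

*Proof:* See Appendix B. ∎

The second term in (9) is the pooling gain that the cut-set bound grants for free. Controlling it is what allows the inequality to be chained across a network. For one relay, (8) is enough.

**Proposition 2.** *Let $0<S<C$ and $\sigma=S/C$. For either type of switch,*

$$C^{\rm(HD\text{-}RC)}\le\sup_P\min\big\{A(P),\ \sigma A(P)+(1-\sigma)B(P)\big\}. \tag{10}$$

*Proof:* See Appendix C. ∎

## IV. Single Relay Networks: Optimality of Partial-Decode-and-Forward

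### A. Matching the Bounds

On a memoryless relay channel, PDF achieves

$$\min\{I(X_s,X_r;Y_d),\ I(U;Y_r|X_r)+I(X_s;Y_d|X_r,U)\}$$

for every law of $(U,X_s,X_r)$ that meets the input constraints [21, Thm. 16.3]. Following [4] and [1], take $(X_r,S_r)$ as the relay input and set $U=(1-S_r)X_s$. This shows that (2) is achievable with random switch.

With deterministic switch, inputs that are Gaussian given $S_r$ maximize both terms in (2), which becomes

$$\max\min\left\{\begin{array}{l}\gamma\log(1+SP_0)+\bar\gamma\log\Big(1+SP_1+\frac I{\bar\gamma}+2\alpha\sqrt{\frac{SP_1I}{\bar\gamma}}\Big),\\[4pt] \gamma\log(1+CP_0)+\bar\gamma\log\big(1+(1-\alpha^2)SP_1\big)\end{array}\right\}. \tag{11}$$

Here $\bar\gamma=1-\gamma$, and the maximum is over $\gamma,\alpha\in[0,1]$ and $P_0,P_1\ge0$ with $\gamma P_0+\bar\gamma P_1\le1$. The rate (11) is achievable with a fixed schedule [3], [1].

*Proof of Theorem 1:* Assume (3) and let $\sigma=S/C$. Fix $P$, and let $R$ be the value of the minimum in (10). It suffices to show that $R\le r^{\rm(PDF)}$. This is immediate if $A(P)\le B(P)$, so assume $A(P)>B(P)$.

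Let $P^\circ$ be the law under which the relay always listens and $X_s\sim\mathcal{CN}(0,1)$ is independent of $X_r$. Then

$$A(P^\circ)=\log(1+S)<\log(1+C)=B(P^\circ).$$

Hence there is $x\in(0,1)$ such that

$$xA(P)+(1-x)A(P^\circ)=xB(P)+(1-x)B(P^\circ)=:R'.$$

By concavity, the mixture $xP+(1-x)P^\circ$ shows that $R'\le r^{\rm(PDF)}$. Averaging the two expressions for $R'$ with weights $\sigma$ and $1-\sigma$ gives

$$r^{\rm(PDF)}\ge R'=x\big[\sigma A(P)+(1-\sigma)B(P)\big]+(1-x)R^\star\ge xR+(1-x)r^{\rm(PDF)}.$$

Thus $R\le r^{\rm(PDF)}$. The sufficiency of (4) and (5) is proved in Appendix D. ∎

### B. Range of Optimality

For $S=10$ dB and $C=20$ dB, condition (5) holds for all $I\le64$ dB. It also holds for the channel $S=30$ dB, $C=37.63$ dB, $I=34.77$ dB studied numerically in [1], where its two sides are about $1.6\cdot10^3$ and $4.5\cdot10^3$.

Some restriction on $I$ is necessary.

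**Proposition 3.** *If $1\le S<C$ and $\log(1+J)\ge20\,\omega\log^2(2\omega)$, then $C^{\rm(HD\text{-}RC)}>r^{\rm(PDF)}$ for either type of switch.*

*Proof:* See Appendix E. ∎

For $S\ge1$ and large $\omega$, the rate (2) is therefore optimal up to $\log(1+J)=(1-o(1))\,\omega\log\omega$. It is suboptimal beyond $\log(1+J)=(20+o(1))\,\omega\log^2\omega$.

## V. Networks with Multiple Relays

### A. Network Model

There are $K\ge3$ nodes. Node 1 is the source, node $K$ is the destination, and the others are causal relays. The network is *feed-forward*:

$$Y_j=(1-S_j)\sum_{i<j}h_{ji}X_i+Z_j,\qquad j\in[2:K]. \tag{12}$$

The noises are independent and standard, $S_1=1$ and $S_K=0$. Here $X_i$ is the radiated signal, so $X_i=0$ when $S_i=0$. In the FD version, the factor $1-S_j$ and the states are removed. Power constraints are specified below.

At time $t$, the signal incident on node $k+1$ is

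$$T_{k,t}:=\sum_{i\le k}h_{k+1,i}X_{i,t}.$$

Its residual power, after projection on the input of that node, is

$$v_{k,t}:=\min_{c\in\mathbb C}\ \mathbb E\,|T_{k,t}-cX_{k+1,t}|^2,\qquad X_{K,t}:=0.$$

**Definition 1.** A code is *$\sigma$-dominated* if, for every $t$ and every $k\in[1:K-2]$, there is a deterministic vector $\mathbf a_{k,t}$ such that

$$\Big(\sum_{i\le k}h_{ji}X_{i,t}\Big)_{j\ge k+2}=\mathbf a_{k,t}T_{k,t},\qquad\|\mathbf a_{k,t}\|^2\le\sigma.$$

In the two classes of networks treated below, every admissible code has this property.

### B. Upper Bound

**Theorem 2.** *Let $0<\sigma<1/2$ and $\kappa=2\sigma/(1-2\sigma)$. Let $(\mu_1,\dots,\mu_{K-1})$ be a probability vector with $\mu_{k+1}\ge\kappa\mu_k$ for $k\in[1:K-2]$. Every $\sigma$-dominated code of finite power, for FD relays or for HD relays with either type of switch, satisfies*

$$I(W;Y_K^n)\le\sum_{k=1}^{K-1}\mu_k\sum_{t=1}^n\log(1+v_{k,t}). \tag{13}$$

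*Proof:* See Appendix F. ∎

The $k$-th term of (13) evaluates the cut $[1:k]$ as if node $k+1$ were the only receiver beyond it. An individual term need not be an upper bound on the rate. Theorem 2 shows that any average of these terms is one, provided the weights do not decay too fast.

### C. Capacity with Orthogonal Scheduling

Under *orthogonal scheduling*, each channel use is assigned in advance to one transmitter, and all other nodes listen. The schedule is otherwise arbitrary and is optimized. Each node has unit average power over its own channel uses.

Let $\mathbf L$ be the lower triangular matrix with entries

$$L_{ki}:=\log(1+|h_{k+1,i}|^2),\qquad 1\le i\le k\le K-1.$$

Assume its diagonal is positive. Let $\mathbf m$ solve $\mathbf L^T\mathbf m=\mathbf 1$, where $\mathbf 1$ is the all-one vector.

**Theorem 3.** *Suppose that, for some $0<\sigma<1/2$,*

$$\sum_{j\ge k+2}|h_{ji}|^2\le\sigma\,|h_{k+1,i}|^2\quad\text{for all } i\le k\le K-2, \tag{14}$$

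$$m_1\ge0,\qquad m_{k+1}\ge\frac{2\sigma}{1-2\sigma}\,m_k\quad\text{for all }k\le K-2. \tag{15}$$

*Then the capacity with orthogonal scheduling is achieved by DF and equals*

$$C^{\rm(orth)}=\frac1{\mathbf 1^T\mathbf L^{-1}\mathbf 1}. \tag{16}$$

**Proposition 4.** *For every $K$, conditions (14) and (15) hold in each of the following cases.*

1. *Uniform lines at any SNR: $|h_{ji}|^2=g_{j-i}>0$, where $\log g_d$ is convex in $d$ and $g_{d+1}\le g_d/7$.*
2. *Ordered networks at all sufficiently large SNR: $|h_{ji}|^2=\mathsf{SNR}^{\beta_{ji}}$, where the exponents $\beta_{ji}>0$, $i<j$, are strictly decreasing in $j$ and strictly increasing in $i$.*

*Proof:* Both statements are proved in Appendix G. ∎

The first case includes $g_d=\mathsf{SNR}\cdot d^{-\alpha}\rho^{d}$ for every $\alpha\ge0$ and $\rho\le1/7$, that is, an absorption of about 8.5 dB per hop or more.

**Remark 2.** If the nodes transmit once each, in the order $1,\dots,K-1$, backward links only reach nodes that have already finished. Under this protocol, (16) is the capacity whatever the backward gains are.

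For example, take $K=4$ and $(g_1,g_2,g_3)=(63,7,1)$. The capacity is exactly $72/25=2.88$ bits, attained with time fractions $(12,6,7)/25$. Hop-by-hop forwarding achieves 2 bits, and the cut-set bound is about 2.93 bits.

### D. Minimum Energy per Bit with Unrestricted Scheduling

We now allow simultaneous transmissions, beamforming and random switch. Consider the exponential line

$$h_{ji}=\rho^{(j-i-1)/2},\qquad i<j, \tag{17}$$

with the total power constraint $\frac1n\sum_{i,t}\mathbb E|X_{i,t}|^2\le\mathsf P$. Define

$$\Gamma_k:=\sum_{l=0}^{k-1}\rho^l,\qquad \mathsf E_K:=\sum_{k=1}^{K-2}\frac1{\Gamma_k\Gamma_{k+1}}+\frac1{\Gamma_{K-1}}. \tag{18}$$

**Theorem 4.** *For every $K\ge3$, $0<\rho\le1/6$ and $\mathsf P>0$, and for either type of switch, the capacities of the line (17) satisfy*

$$\frac1{K-1}\log\Big(1+\frac{(K-1)\mathsf P}{\mathsf E_K}\Big)\le C^{\rm(HD)}(\mathsf P)\le C^{\rm(FD)}(\mathsf P)=\log\Big(1+\frac{\mathsf P}{\mathsf E_K}\Big). \tag{19}$$

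*Consequently, the minimum energy per bit of the HD network is*

$$\inf_{\mathsf P>0}\frac{\mathsf P\log2}{C^{\rm(HD)}(\mathsf P)}=\mathsf E_K\log2 .$$

*Proof:* See Appendix H. ∎

As $K$ grows, $\mathsf E_K/(K-1)\to(1-\rho)^2$. On a long line, optimal cooperation therefore reduces the energy of hop-by-hop forwarding by exactly the factor $(1-\rho)^2$.

## VI. Conclusions

We bounded the rate that relays can gain by forwarding noise and compared it with what that noise costs on the next cut. This gives the capacity of the G-HD-RC on an explicit set of gains. At high SNR, the set contains every regime in which the relay increases the gDoF. The same approach gives exact results for line networks of any length.

Several cases remain open. For one relay, we do not determine the capacity when $C\le S$ or when (3) fails. With random switch, the capacity (2) is a single-letter concave maximization, but we have no closed form for its maximizer. For several relays, our converse requires a feed-forward network with ordered receivers. With unrestricted HD scheduling it determines the energy per bit, but not the capacity at every SNR.

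## References

[1] M. Cardone, D. Tuninetti, R. Knopp, and U. Salim, "On Gaussian half-duplex relay networks," arXiv:1301.5522, 2013.

[2] T. M. Cover and A. El Gamal, "Capacity theorems for the relay channel," *IEEE Trans. Inf. Theory*, 1979.

[3] A. Høst-Madsen and J. Zhang, "Capacity bounds and power allocation for wireless relay channels," *IEEE Trans. Inf. Theory*, 2005.

[4] G. Kramer, "Models and theory for relay channels with receive constraints," in *Proc. Allerton Conf.*, 2004.

[5] Y. Liang and V. V. Veeravalli, "Gaussian orthogonal relay channels: Optimal resource allocation and capacity," *IEEE Trans. Inf. Theory*, 2005.

[6] A. El Gamal, M. Mohseni, and S. Zahedi, "Bounds on capacity and minimum energy-per-bit for AWGN relay channels," *IEEE Trans. Inf. Theory*, 2006.

[7] N. Zlatanov, V. Jamali, and R. Schober, "On the capacity of the two-hop half-duplex relay channel," in *Proc. IEEE GLOBECOM*, 2015.

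[8] Z. Zhang, "Partial converse for a relay channel," *IEEE Trans. Inf. Theory*, 1988.

[9] X. Wu and A. Özgür, "Cut-set bound is loose for Gaussian relay networks," *IEEE Trans. Inf. Theory*, 2018.

[10] Y. Bai, X. Wu, and A. Özgür, "Information constrained optimal transport: From Talagrand, to Marton, to Cover," *IEEE Trans. Inf. Theory*, 2023.

[11] A. Gohari and C. Nair, "Outer bounds for multiuser settings: The auxiliary receiver approach," *IEEE Trans. Inf. Theory*, 2022.

[12] A. El Gamal, A. Gohari, and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," *IEEE Trans. Inf. Theory*, 2022.

[13] J. Ponniah, "The capacity of the relay channel," arXiv:2609.15709, 2026.

[14] C. H. M. Shiu, "Counterexample to a proposed capacity characterization of the relay channel," arXiv:2609.18727, 2026.

[15] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, 2011.

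[16] M. Cardone, D. Tuninetti, R. Knopp, and U. Salim, "Gaussian half-duplex relay networks: Improved constant gap and connections with the assignment problem," *IEEE Trans. Inf. Theory*, 2014.

[17] G. Kramer, M. Gastpar, and P. Gupta, "Cooperative strategies and capacity theorems for relay networks," *IEEE Trans. Inf. Theory*, 2005.

[18] L.-L. Xie and P. R. Kumar, "An achievable rate for the multiple-level relay channel," *IEEE Trans. Inf. Theory*, 2005.

[19] A. Reznik, S. R. Kulkarni, and S. Verdú, "Degraded Gaussian multirelay channel: Capacity and optimal power allocation," *IEEE Trans. Inf. Theory*, 2004.

[20] S. C. Draper, L. Liu, A. F. Molisch, and J. S. Yedidia, "Cooperative transmission for wireless networks using mutual-information accumulation," *IEEE Trans. Inf. Theory*, 2011.

[21] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge Univ. Press, 2011.

[22] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, 1996.

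[23] J. M. Altschuler and S. Chewi, "Shifted composition I: Harnack and reverse transport inequalities," arXiv preprint, 2023.

## Appendix A: Proof of Lemma 1

Talagrand's inequality [22], written for the complex standard Gaussian, states the following. For every law $\nu$ on $\mathbb C$, there is a coupling of $Z\sim\nu$ and $Z^*\sim\mathcal{CN}(0,1)$ with

$$\mathbb E|Z-Z^*|^2\le D\big(\nu\,\|\,\mathcal{CN}(0,1)\big). \tag{20}$$

The usual factor 2 is absent because each real component has variance $1/2$. We combine (20) with a shifted chain rule of the kind used in [23].

Put $\tau:=(1-s)/s$, $Y:=T+Z$ and $Y':=T+Z''/\sqrt s$, where $Z''$ is a fresh standard noise. Since $\mathbf a\mathbf a^H/s\preceq\mathbf I$, the observation $\mathbf aT+\mathbf Z'$ can be simulated by adding independent Gaussian noise to $\mathbf aY'$. It therefore suffices to bound $I(W;Y'|V)$.

Fix $(V,W)=(v,w)$, and let $x$ be the corresponding value of $T$. Couple $Z\sim P_{Z|v,w}$ with $Z^*$ as in (20), and let $G$ be an independent standard noise. Consider two laws on $\mathbb C^2$:

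- the law of $(x+Z,\ x+Z^*+\sqrt\tau G)$;
- the law of $(\widetilde Y,\ \widetilde Y+\sqrt\tau G)$, where $\widetilde Y\sim P_{Y|v}$ is independent of $G$.

The second marginal of the first law is $\mathcal{CN}(x,1/s)=P_{Y'|v,w}$. The second marginal of the other is a law $Q_v$ that does not depend on $w$.

Recall that $D(\mathcal{CN}(a,\tau)\|\mathcal{CN}(b,\tau))=|a-b|^2/\tau$. Data processing, the chain rule and convexity of divergence then give

$$D(P_{Y'|v,w}\|Q_v)\le D(P_{Y|v,w}\|P_{Y|v})+\frac{\mathbb E|Z-Z^*|^2}{\tau}.$$

Now average over $(v,w)$. The left side is at least $I(W;Y'|V)$, and the first term on the right becomes $I(W;Y|V)$. By (20), the last term is at most $I(Z;V,W)/\tau=I(Z;V|W)/\tau$. ∎

## Appendix B: Proof of Proposition 1

All the mutual informations below are finite, because the signals have finite power. Telescoping $I(W;Y^t,O_{t+1}^n)$ from $t=0$ to $t=n$ gives

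$$I(W;O^n)-I(W;Y^n)=\sum_t\big[I(W;O_t|V_t)-I(W;Y_t|V_t)\big]. \tag{21}$$

Given $(W,Y^{t-1})$, the variables $Y_t$ and $Z_t$ determine each other, and $Z_t$ is independent of $(W,Y^{t-1})$. Hence

$$\psi=\sum_tI(Y_t;O^n|W,Y^{t-1})\ge\sum_tI(Z_t;O_{t+1}^n|W,Y^{t-1})=\sum_tI(Z_t;V_t|W). \tag{22}$$

Write $\widetilde O_t:=\mathbf a_tT_t+\mathbf Z'_t$. Whenever $Y^{t-1}$ is in the conditioning, $O_t$ may be replaced by $\widetilde O_t$. Moreover, $\mathbf Z'_t$ is independent of $(W,Z^n,Y^n,O_{t+1}^n)$.

*Proof of (8).* The state $S_t$ is a function of $V_t$. Given $S_t=0$, the noise $Z_t$ is still standard and independent of $W$. Lemma 1 gives

$$I(W;O_t|V_t,S_t=0)-I(W;Y_t|V_t,S_t=0)\le\frac\sigma{1-\sigma}I(Z_t;V_t|W,S_t=0).$$

In addition,

$$\mathbb P[S_t=0]\,I(Z_t;V_t|W,S_t=0)\le I(Z_t;V_t|W,S_t)=I(Z_t;V_t|W).$$

On the event $S_t=1$, drop the negative term in (21). Summing over $t$ and using (22) proves (8).

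*Proof of (9).* We split the relay's observation into two halves. Let $G_t$ be a fresh standard noise, and set

$$Z_t^\pm:=\frac{Z_t\pm G_t}{\sqrt2},\qquad Y_t^\pm:=\frac{Y_t\pm G_t}{\sqrt2}=\frac{T_t}{\sqrt2}+Z_t^\pm.$$

The noises $Z_t^+$ and $Z_t^-$ are standard, independent of each other and independent of $W$. Apply Lemma 1 twice, with signal $T_t/\sqrt2$, vector $\sqrt2\,\mathbf a_t$ and $s=2\sigma$:

$$\begin{aligned}I(W;\widetilde O_t|V_t)&\le I(W;Y_t^+|V_t)+\kappa\,I(Z_t^+;V_t|W),\\ I(W;\widetilde O_t|V_t,Y_t^+)&\le I(W;Y_t^-|V_t,Y_t^+)+\kappa\,I(Z_t^-;V_t|W,Z_t^+).\end{aligned}$$

The second line uses $I(Z_t^-;V_t,Y_t^+|W)=I(Z_t^-;V_t|W,Z_t^+)$. Since $G_t$ is independent of $(W,V_t,Z_t)$, adding the two lines gives

$$I(W;O_t|V_t)+I(W;\widetilde O_t|V_t,Y_t^+)\le I(W;Y_t|V_t)+\kappa\,I(Z_t;V_t|W). \tag{23}$$

The pair $(V_t,Y_t^+)$ is a function of $(Y^n,O_{t+1}^n,G_t)$. By the chain rule in reverse time,

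$$I(W;O^n|Y^n)=\sum_t\big[h(\widetilde O_t|Y^n,O_{t+1}^n,G_t)-h(\mathbf Z_t')\big]\le\sum_tI(W;\widetilde O_t|V_t,Y_t^+).$$

Summing (23) over $t$ and using (21) and (22) proves (9). ∎

## Appendix C: Proof of Proposition 2

Fix a code. Let $P_t$ be the law of $(X_{s,t},X_{r,t},S_{r,t})$. The average $\bar P:=\frac1n\sum_tP_t$ meets the power constraints.

The channel (1) has the form (7), with $T_t=\sqrt CX_{s,t}$, $\mathbf a_t=\sqrt\sigma$, $Y=Y_r$ and $O=Y_d$. Since $(W,Y_r^n)$ determines all the inputs and is independent of $Z_d^n$,

$$I(W;Y_d^n)+\psi=I(W,Y_r^n;Y_d^n)=h(Y_d^n)-n\log(\pi\mathrm e)\le\sum_tA(P_t)\le nA(\bar P). \tag{24}$$

This holds for deterministic switch too, because $S_{r,t}$ is then constant under each $P_t$.

The pair $(X_{r,t},S_{r,t})$ is a function of $Y_r^{t-1}$, and conditioning reduces entropy. Therefore

$$\begin{aligned}I(W;Y_{r,t}|Y_r^{t-1})&\le\mathbb P[S_{r,t}=0]\ I(X_{s,t};Y_{r,t}|X_{r,t},S_{r,t}=0),\\ I(W;Y_{d,t}|V_t,S_{r,t}=1)&\le I(X_{s,t};Y_{d,t}|X_{r,t},S_{r,t}=1).\end{aligned}$$

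Inequality (8) and the concavity of $B$ now give

$$I(W;Y_d^n)\le nB(\bar P)+\frac\sigma{1-\sigma}\psi. \tag{25}$$

Adding $\sigma$ times (24) to $1-\sigma$ times (25) cancels $\psi$ and yields the second term of (10). The first term follows from (24), since $\psi\ge0$. Fano's inequality completes the proof. ∎

## Appendix D: Proof of the Sufficient Conditions in Theorem 1

Condition (4) suffices because $A(P)\le\log(1+(\sqrt S+\sqrt I)^2)$ for every $P$.

Assume (5). Put

$$\delta:=\log\omega-\frac1S,\qquad \Delta:=\log\frac{1+C}{1+S}.$$

Then (5) forces $\delta>0$. Also $\Delta\ge\log\omega-\log(1+1/S)\ge\delta$, and

$$R^\star=\log(1+C)-\Delta/\omega=\log(1+S)+(1-1/\omega)\Delta.$$

We show that $B(P)>R^\star$ implies $A(P)\le R^\star$. Let $\lambda:=1-\gamma$. If $\lambda=0$ or $I=0$, then $A(P)\le\log(1+S)$, so assume both are positive. Let $P_0$ and $P_1$ be the source powers in the two states, so that $\gamma P_0+\lambda P_1\le1$.

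Write $1+SP_1=(\omega+CP_1)/\omega$. Jensen's inequality and the bound $(\omega-1)/(1+C)\le1/S$ give

$$\begin{aligned}B(P)&\le\gamma\log(1+CP_0)+\lambda\log(1+SP_1)\\&\le\log\big(1+C+\lambda(\omega-1)\big)-\lambda\log\omega\\&\le\log(1+C)-\lambda\delta.\end{aligned}$$

Thus $B(P)>R^\star$ implies $\lambda<\lambda_1:=\Delta/(\omega\delta)$. Note that $\lambda_1\ge1/\omega$.

Next, let $M:=2+2J/\lambda$, so that $M\ge2$ and $2I/M\le\lambda(1+S)$. Using $H(S_r)\le\lambda\log(\mathrm e/\lambda)$ and Jensen's inequality,

$$\begin{aligned}A(P)&\le H(S_r)+\gamma\log(1+SP_0)+\lambda\log(1+2SP_1+2I/\lambda)\\&\le\lambda\log(\mathrm e/\lambda)+\lambda\log M+\log(1+S+2I/M)\\&\le\log(1+S)+\varphi(\lambda),\end{aligned}$$

where $\varphi(\lambda):=\lambda\log\big(2\mathrm e^2(1/\lambda+J/\lambda^2)\big)$. The function $\varphi$ is increasing on $(0,1]$, since

$$\varphi'(\lambda)=\log\frac{2(\lambda+J)}{\lambda^2}+\frac\lambda{\lambda+J}>0.$$

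Since $2\mathrm e^2<15$, condition (5) gives

$$\varphi(\lambda)\le\varphi\big(\max\{\lambda,1/\omega\}\big)\le\lambda_1\log\big(15(\omega+\omega^2J)\big)\le\lambda_1(\omega-1)\delta=(1-1/\omega)\Delta.$$

Hence $A(P)\le R^\star$. ∎

## Appendix E: Proof of Proposition 3

Since $S<C$, every $P$ has $B(P)\le\log(1+C)$. It suffices to achieve a larger rate.

By [1, App. F], CF with deterministic switch achieves $\min\{R_1,R_2\}$ for every $\lambda\in(0,1)$ and $q>0$, where

$$\begin{aligned}R_1&=(1-\lambda)\log\frac{1+S}{1+1/q}+\lambda\log(1+S+I),\\R_2&=(1-\lambda)\log\Big(1+S+\frac C{1+q}\Big)+\lambda\log(1+S).\end{aligned}$$

Choose $q=1/(2\omega-1)$ and $\lambda=1/(10\,\omega\log2\omega)<1/2$. Then $1+1/q=2\omega$ and $C/(1+q)=C-S/2$. By hypothesis, $\lambda\log(1+J)\ge2\log2\omega$, so

$$R_1\ge\log(1+S)+\log2\omega>\log(1+C).$$

Since $C\ge1$, we have $S/(2+2C)\ge1/(4\omega)$. Also $(1+C)/(1+S)\le\omega$. Therefore

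$$R_2-\log(1+C)\ge(1-\lambda)\log\Big(1+\frac1{4\omega}\Big)-\lambda\log\omega>\frac12\cdot\frac1{5\omega}-\frac1{10\,\omega}=0.\qquad∎$$

## Appendix F: Proof of Theorem 2

*a) Reduction to FD:* An FD relay can imitate an HD relay. Whenever the HD relay would transmit, the FD relay replaces its channel output by a private standard noise. This leaves the joint law of the message, the inputs and $Y_K^n$ unchanged.

Let $\Omega$ collect these private noises. We work with the FD network and condition every information quantity on $\Omega$, without showing this in the notation. Since $\Omega$ is independent of $W$, it suffices to bound $r:=I(W;Y_K^n|\Omega)$.

*b) The cuts:* Let $\mathbf X_k:=(X_1^n,\dots,X_k^n)$. Let $\mathbf O_k$ be the sequence of vectors

$$O_{k,t}:=\Big(\sum_{i\le k}h_{ji}X_{i,t}+Z_{j,t}\Big)_{j>k},\qquad t\in[1:n].$$

Because the network is feed-forward, $(W,\mathbf X_k)$ is independent of the noises at the nodes $j>k$.

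The first component of $\mathbf O_k$ is $Y_{k+1}^n$, which determines $X_{k+1}^n$. Hence $\mathbf O_k$ and $(Y_{k+1}^n,\mathbf O_{k+1})$ determine each other. In particular, $Y_K^n=\mathbf O_{K-1}$ is a function of every $\mathbf O_k$. Define

$$B_k:=I(\mathbf X_k;Y_{k+1}^n),\qquad G_k:=I(\mathbf X_k;\mathbf O_k),\qquad F_k:=I(\mathbf X_k;\mathbf O_{k+1}),$$

where $F_k$ is defined for $k\le K-2$. Data processing gives $F_k\ge r$ and $e_k:=G_k-r\ge0$.

*c) Adjacent cuts:* Let $k\le K-2$. By Definition 1,

$$Y_{k+1,t}=T_{k,t}+Z_{k+1,t},\qquad O_{k+1,t}=\mathbf a_{k,t}T_{k,t}+\big(h_{j,k+1}X_{k+1,t}+Z_{j,t}\big)_{j\ge k+2}.$$

For each value of $\Omega$, this has the form (7) with $S_t=0$ and with $\mathbf X_k$ in the role of $W$. We apply (9) and average over $\Omega$. The two conditional terms are

$$I(\mathbf X_k;\mathbf O_{k+1}|Y_{k+1}^n)=G_k-B_k,\qquad \psi=I(\mathbf X_k,Y_{k+1}^n;\mathbf O_{k+1})-F_k=G_{k+1}-F_k.$$

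For the last equality, note that conditioning on $(\mathbf X_k,Y_{k+1}^n)$ or on $\mathbf X_{k+1}$ leaves the same independent noise in $\mathbf O_{k+1}$. Inequality (9) thus reads

$$F_k+G_k\le2B_k+\kappa(G_{k+1}-F_k).$$

Since $F_k\ge r$, it follows that

$$2(B_k-r)\ge e_k-\kappa e_{k+1},\qquad k\le K-2. \tag{26}$$

For the last cut, $B_{K-1}=G_{K-1}$, so $2(B_{K-1}-r)\ge e_{K-1}$.

*d) Summation:* Weighting these inequalities by $\mu_k$ gives

$$2\sum_{k=1}^{K-1}\mu_k(B_k-r)\ge\mu_1e_1+\sum_{k=2}^{K-1}(\mu_k-\kappa\mu_{k-1})e_k\ge0.$$

Thus $r\le\sum_k\mu_kB_k$. Finally, $X_{k+1,t}$ is a function of $(Y_{k+1}^{t-1},\Omega)$. With $c_t$ the minimizer in the definition of $v_{k,t}$,

$$B_k\le\sum_t\big[h(Y_{k+1,t}-c_tX_{k+1,t})-\log(\pi\mathrm e)\big]\le\sum_t\log(1+v_{k,t}).\qquad∎$$

## Appendix G: Proofs of Theorem 3 and Proposition 4

*a) Converse:* Suppose node $i$ transmits at time $t$. If $i\le k$ and $h_{k+1,i}\ne0$, take $\mathbf a_{k,t}=(h_{ji}/h_{k+1,i})_{j\ge k+2}$. Otherwise take $\mathbf a_{k,t}=\mathbf 0$. By (14), every code with orthogonal scheduling is $\sigma$-dominated.

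If node $i$ is given a fraction $\tau_i$ of the time, Jensen's inequality yields

$$\sum_t\log(1+v_{k,t})\le n\sum_{i\le k}L_{ki}\tau_i.$$

By (15), the vector $\boldsymbol\mu=\mathbf m/(\mathbf 1^T\mathbf m)$ is admissible in Theorem 2. Hence

$$\frac1nI(W;Y_K^n)\le\frac{\mathbf m^T\mathbf L\boldsymbol\tau}{\mathbf 1^T\mathbf m}=\frac1{\mathbf 1^T\mathbf L^{-1}\mathbf 1}.$$

Fano's inequality gives the converse.

*b) Achievability:* Let $\mathbf x:=\mathbf L^{-1}\mathbf 1$, so that $x_1>0$. Condition (14) implies $L_{ki}\le L_{k-1,i}$ for $i<k$. Subtracting consecutive rows of $\mathbf L\mathbf x=\mathbf 1$ gives

$$L_{kk}x_k=\sum_{i<k}(L_{k-1,i}-L_{ki})x_i,$$

so $\mathbf x\ge\mathbf 0$ by induction.

Let the nodes transmit in order, with time fractions $\boldsymbol\tau=\mathbf x/(\mathbf 1^T\mathbf x)$. Each node re-encodes the whole message with an independent Gaussian codebook, as in [20]. Node $k+1$ observes $k$ parallel Gaussian channels. It can decode at any rate below $(\mathbf L\boldsymbol\tau)_k=1/(\mathbf 1^T\mathbf x)$, which equals (16).

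*c) Uniform lines:* Condition (14) holds with $\sigma=\sum_{d\ge1}7^{-d}=1/6$, for which $\kappa=1/2$.

The sequence $c_d:=\log(1+g_d)$ is decreasing. It is also convex, because $x\mapsto\log(1+\mathrm e^x)$ is increasing and convex. Hence $f_d:=(c_d-c_{d+1})/c_1$ is nonincreasing and lies in $[0,1]$.

Put $u_l:=m_{K-1-l}$ for $l\in[0:K-2]$. The system $\mathbf L^T\mathbf m=\mathbf 1$ reads $\sum_{p=0}^lu_pc_{l-p+1}=1$. Subtracting consecutive equations gives

$$u_0=\frac1{c_1},\qquad u_l=\sum_{d=1}^lf_du_{l-d}\ge0\quad(l\ge1).$$

Thus $u_1\le u_0$, and for $1\le l\le K-3$,

$$u_{l+1}=f_1u_l+\sum_{d=1}^lf_{d+1}u_{l-d}\le2u_l.$$

Hence $m_{k+1}\ge m_k/2$, which is (15).

*d) Ordered networks:* As $\mathsf{SNR}\to\infty$, condition (14) holds with $\sigma\to0$. The vector $\mathbf m\log\mathsf{SNR}$ converges to the solution $\mathbf m^\infty$ of $\sum_{k\ge i}\beta_{k+1,i}m_k^\infty=1$, $i\in[1:K-1]$. Its last entry is positive, and for $i\le K-2$,

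$$\beta_{i+1,i}\,m_i^\infty=\sum_{k>i}(\beta_{k+1,i+1}-\beta_{k+1,i})\,m_k^\infty .$$

By backward induction, all its entries are positive. Since $\kappa\to0$, condition (15) holds for all sufficiently large SNR. ∎

## Appendix H: Proof of Theorem 4

*a) Converse:* For the gains (17), Definition 1 holds for every code with $\mathbf a_{k,t}=(\rho^{l/2})_{l=1}^{K-k-1}$. Its squared norm is at most $\rho/(1-\rho)\le1/5$. We may therefore take $\sigma=1/5$ and $\kappa=2/3$.

Let $m_k:=1/(\Gamma_k\Gamma_{k+1})$ for $k\le K-2$, and $m_{K-1}:=1/\Gamma_{K-1}$. Then $\sum_km_k=\mathsf E_K$. Every $m_k$ lies in $[(1-\rho)^2,1]$, and $(1-\rho)^2\ge25/36>2/3$. The weights $\mu_k=m_k/\mathsf E_K$ are thus admissible in Theorem 2.

Omit the time index. We have $T_1=X_1$ and $T_{k+1}=\sqrt\rho\,T_k+X_{k+1}$. Put $D_k:=T_k-\sqrt\rho\,\Gamma_kX_{k+1}$, so that $D_{K-1}=T_{K-1}$. Expanding the squares and using $\Gamma_{k+1}=1+\rho\Gamma_k$ gives

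$$\frac{|T_k|^2}{\Gamma_k}+|X_{k+1}|^2-\frac{|T_{k+1}|^2}{\Gamma_{k+1}}=m_k|D_k|^2,\qquad k\le K-2.$$

Summing over $k$ yields the identity

$$\sum_{k=1}^{K-1}m_k|D_k|^2=\sum_{k=1}^{K-1}|X_k|^2. \tag{27}$$

By definition, $v_{k,t}\le\mathbb E|D_{k,t}|^2$. Hence $\frac1n\sum_{k,t}\mu_kv_{k,t}\le\mathsf P/\mathsf E_K$. Theorem 2, with the inequalities of Jensen and Fano, bounds both the HD and the FD capacity by $\log(1+\mathsf P/\mathsf E_K)$.

*b) Beams:* Fix $y>0$. Let $U_k\sim\mathcal{CN}(0,y_k)$ be independent, with $y_1=y$ and $y_k=(1-\rho)y$ for $k\ge2$. Then

$$\sum_{l\le k}\rho^{k-l}y_l=y\qquad\text{for every }k. \tag{28}$$

In *beam $k$*, each node $i\le k$ sends $\rho^{(k-i)/2}U_k/\Gamma_k$. This uses total power $y_k/\Gamma_k$ and delivers $\rho^{(j-k-1)/2}U_k$ to each node $j>k$. Since $1/(\Gamma_k\Gamma_{k+1})=1/\Gamma_k-\rho/\Gamma_{k+1}$, we have $\sum_ky_k/\Gamma_k=y\,\mathsf E_K$.

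*c) HD achievability:* Use $K-1$ phases of equal length. In phase $k$, nodes $1,\dots,k$ have already decoded the message. They send it on beam $k$ with a fresh codebook, while the other nodes listen. By (28), node $k+1$ accumulates the rate

$$\frac1{K-1}\sum_{l\le k}\log(1+\rho^{k-l}y_l)\ge\frac{\log(1+y)}{K-1}.$$

The average power is $y\,\mathsf E_K/(K-1)$. This proves the lower bound in (19).

*d) FD achievability:* Multi-level DF achieves

$$\min_kI(X_1,\dots,X_k;Y_{k+1}|X_{k+1},\dots,X_{K-1})$$

for every input law that meets the power constraint [17], [18]. Superpose all the beams. Then $(X_{k+1},\dots,X_{K-1})$ and $(U_{k+1},\dots,U_{K-1})$ determine each other. By (28), every term of the minimum equals $\log(1+y)$, and the total power is $y\,\mathsf E_K$. This completes the proof of (19).

*e) Energy per bit:* The upper bound in (19) gives $\mathsf P/C^{\rm(HD)}(\mathsf P)\ge\mathsf E_K$ for all $\mathsf P$. The lower bound shows that this ratio tends to $\mathsf E_K$ as $\mathsf P\to0$. ∎
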